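# Two edge lengths suffice for drawing outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every outerplanar graph has a straight-line drawing with at most two distinct edge lengths, in which the vertices are distinct and no vertex lies on a non-incident edge. This is optimal. The best previous bound was thirteen, or three if vertices may lie on edges. We also prove the conjecture of Bakhajian and Feldheim that graphs of bounded degree and bounded treewidth have bounded distance number.

## 1. Introduction

A *degenerate drawing* of a graph $G$ maps its vertices to distinct points of the plane and its edges to open straight segments. It is a *drawing* if no vertex lies on an edge. Edges may cross. The *distance number* $\mathrm{dn}(G)$ is the least number of distinct edge lengths in a drawing of $G$. Its analogue for degenerate drawings is $\mathrm{ddn}(G)\le \mathrm{dn}(G)$.

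Carmi, Dujmović, Morin and Wood [3] introduced these parameters. To our knowledge, the best previous results are the following.

- Alon and Feldheim [1] proved $\mathrm{ddn}(G)\le3$ for outerplanar $G$. They asked whether two lengths suffice [1, Problem 3].
- Bakhajian and Feldheim [2] proved $\mathrm{dn}(G)\le 13$ for outerplanar $G$, and left the exact maximum open.
- For $n$-vertex graphs of bounded degree and treewidth, $\mathrm{dn}(G)=O(\log n)$ [3]. A bound independent of $n$ was conjectured in [2, Conjecture 1].

We settle all three questions.

**Theorem 1.** Let $t\in(1/2,2)$ be transcendental. Every outerplanar graph has a drawing with all edge lengths in $\{1,t\}$, in which no vertex lies even on the line spanned by a non-incident edge.

One length does not suffice. Join a vertex to all vertices of a seven-vertex path. In a degenerate drawing with one length, the six triangles would be equilateral and would turn the same way, so the ends of the path would coincide. Hence **the maximum of both $\mathrm{dn}$ and $\mathrm{ddn}$ over outerplanar graphs is exactly 2.**

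**Theorem 2.** Every graph with maximum degree at most $\Delta\ge1$ and treewidth at most $k\ge1$ has distance number $O(\Delta^4k^3)$.

From [1] we take the idea of drawing a universal outerplanar graph by polynomials in unit complex numbers. From [2] we take the idea that a collinearity forces a central symmetry of such a polynomial. Our construction is different: it uses two parameters constrained to an algebraic curve. On a real arc of this curve, the drawing becomes a system of nested intervals, which gives injectivity at once. Asymptotics at the two ends of the arc then exclude collinearities.

## 2. The drawing

### The curve

Choose $\xi=e^{\mathrm i\theta}$ and $\eta=e^{\mathrm i\varphi}$ with $2\sin\theta=t$ and $2\sin\varphi=-1/t$. Then $\xi$ is transcendental, $|1-\xi^2|=t$, and $(\xi,\eta)$ lies on the curve
$$\Gamma:\quad (1-x^2)(1-y^2)=xy,\qquad xy\ne0 .$$

**Lemma 1.** An integer Laurent polynomial that vanishes at $(\xi,\eta)$ vanishes on all of $\Gamma$.

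*Proof.* The equation of $\Gamma$ is quadratic in $y$. Its discriminant $4x^4-7x^2+4$ has simple roots, so $\eta\notin\mathbb Q(\xi)$. Clear negative exponents from the given polynomial and divide by this quadratic over $\mathbb Q(x)$. The remainder has degree at most one in $y$ and vanishes at $(\xi,\eta)$, so it is zero. The only denominators introduced are powers of $1-x^2$, which does not vanish on $\Gamma$. ∎

Thus every element of $\mathbb Z[\xi^{\pm1},\eta^{\pm1}]$ is a well-defined function on $\Gamma$. We use the real arc $\Gamma_0=\Gamma\cap(0,1)^2$. At one end, $x\to0$, $y\to1$ and $1-y^2\sim x$. The other end is symmetric.

A *cell* is a point $P=(i,j)\in\mathbb Z^2$, in *column* $i$ and *row* $j$. It is *even* or *odd* according to the parity of $i+j$. Inequalities and minima of cells are coordinatewise. Define the *term*
$$[P]=[i,j]=\begin{cases}\xi^i\eta^j&P\text{ even},\\ (1-\xi^2)\xi^i\eta^{j-1}&P\text{ odd}.\end{cases}$$
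Every term has modulus $1$ or $t$ and is a positive function on $\Gamma_0$. The equation of $\Gamma$ gives
$$[i,j]=\begin{cases}[i+2,j]+[i,j+1]&(i,j)\text{ even},\\ [i,j+2]+[i+1,j]&(i,j)\text{ odd}.\end{cases}\tag{1}$$

### The construction

Start with a directed root edge $(r_0,r_1)$. For every edge $(p,q)$, add a new vertex $w$, its *apex*, together with a *left child* $(p,w)$ and a *right child* $(w,q)$. Repeat forever, and call the resulting graph $F$.

Every outerplanar graph is a subgraph of a triangulated polygon, and hence of $F-r_0$: map a side of the polygon to the right child of the root.

Label the root edge by the cell $(0,1)$, and label the children of an edge labelled $P$ as follows.

| | left child | right child |
|---|---|---|
| $P$ odd | $P+(2,0)$ | $P+(1,0)$ |
| $P$ even | $P+(0,2)$ | $P+(0,1)$ |

Put $z(r_0)=0$ and $z(r_1)=1$. If $w$ is the apex of an edge $(p,q)$ labelled $P$, put
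$$z(w)=z(q)-[P].$$
By (1) and induction, an edge $(p,q)$ labelled $(i,j)$ satisfies
$$z(q)-z(p)=\begin{cases}[i,j-1]&(i,j)\text{ odd},\\ [i-1,j]&(i,j)\text{ even}.\end{cases}\tag{2}$$
So all edge lengths are $1$ or $t$.

At a point of $\Gamma_0$, all the differences (2) are positive. There each apex lies strictly between the ends of its edge, so all vertices receive distinct real values. By Lemma 1, $z$ is injective. This already answers the question of Alon and Feldheim.

To prove Theorem 1, we assume throughout Sections 3–5 that $e=(p,q)$ is an edge of $F-r_0$, that $v\notin\{p,q,r_0\}$, and that $z(p),z(q),z(v)$ are collinear. We derive a contradiction. Let $O=(I,J)$ be the label of $e$.

## 3. Collinearity as an equation between walks

### Walks and their reflections

A *walk* is a sequence of cells following the table above. A move to the left child is a *take*, and a move to the right child is a *skip*. All our walks have finitely many takes. Let $C(\gamma)$ be the sum of $[P]$ over the cells $P$ at which the walk $\gamma$ takes.

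Each vertex $u\ne r_0$ has a walk $\gamma_u$: descend from the root to an edge with right end $u$, and then skip forever. We have $z(u)=1-C(\gamma_u)$. Put $\alpha=\gamma_q$ and $\beta=\gamma_v$. The cell $O$ lies on $\alpha$, after all its takes.

The *reflection* of a walk is obtained by applying $P\mapsto 2O-P$ and reversing the order. Each move keeps its name, take or skip. A reflected walk moves as follows, and we assign a signed term to each of its takes.

| | take | contribution of the take | skip |
|---|---|---|---|
| $P$ odd | $P+(2,0)$ | $+[P]$ | $P+(0,1)$ |
| $P$ even | $P+(0,2)$ | $-[P]$ | $P+(1,0)$ |

Let $K(\gamma)$ be the sum of the contributions of the reflection of $\gamma$.

Define the involution $f^*=\xi^{2I}\eta^{2J-2}\bar f$. We have $\overline{[i,j]}=[-i,-j]$ for even cells and $\overline{[i,j]}=-[-i-2,2-j]$ for odd cells. So for a take from $P$ to $P'$, the number $[P]^*$ equals $[2O-P']$ if $P$ is even, and $-[2O-P']$ if $P$ is odd. Hence
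$$C(\gamma)^*=-K(\gamma).$$

Let $\varepsilon=1$ if $O$ is odd and $\varepsilon=-1$ otherwise. By (2), every real multiple $f$ of $z(q)-z(p)$ satisfies $f=\varepsilon f^*$. Taking $f=z(v)-z(q)$ gives
$$C(\alpha)-C(\beta)=\varepsilon\bigl(K(\beta)-K(\alpha)\bigr).\tag{3}$$

### Leading terms

On $\Gamma_0$ we have $[i,j]\sim x^i$ as $x\to0$, and $[i,j]\sim y^j$ as $y\to0$. This has the following consequence.

**Balance rule.** Consider an identity between integer combinations of terms. If no term lies to the left of column $c$, then the coefficients in column $c$ have the same sum on both sides. The same holds for a row with no term below it.

Say that $f$ is *positive with corner* $(i,j)$ if, on $\Gamma_0$, $f\sim ax^i$ as $x\to0$ and $f\sim by^j$ as $y\to0$, with $a,b>0$. A sum of such elements is positive, and its corner is the minimum of their corners.

If $\gamma$ has a take, the two tables show the following.

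- $C(\gamma)$ is positive, with corner at the first take of $\gamma$.
- Let the first take of the reflection be at $Z$. If $Z$ is odd, then $K(\gamma)$ is positive with corner $Z$. If $Z$ is even, the same holds for $-K(\gamma)$.

### The split

Let $S$ be the first cell at which $\alpha$ and $\beta$ make different moves. Call the one that takes *walk 1*, and the other *walk 2*. After skipping at $S$, walk 2 makes $n\ge0$ consecutive takes and reaches a cell $Y$ at which it skips.

**Lemma 2.** The walk $\beta$ has a take at or after $S$. If $\alpha$ is walk 2, then $O$ comes strictly after $Y$.

*Proof.* Suppose $z(v)$ differs from $z(p)$ or $z(q)$ by $\pm C(\gamma)$, where $\gamma$ has a take. Let its first take start at $P$ and its last take end at $P'$. Collinearity gives $C(\gamma)=\pm K(\gamma)$. Comparing corners gives $P+P'=2O$, so
$$P\le O\le P',\qquad O\ne P,P'.\tag{4}$$

If $\beta$ has no take from $S$ on, then the part of $\alpha$ from $S$ on violates (4).

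Now let $\alpha$ be walk 2. If $O$ is at or before $S$, then the part of $\beta$ from $S$ on violates (4). Since $O$ follows all takes of $\alpha$, it remains to exclude $O=Y$. In that case $p$ is the apex of the edge at which the walks split. Thus $z(p)-z(v)$ is the sum of the takes of $\beta$ after the take at $S$, and this sum is nonempty. These takes lie strictly to the right of $Y$ if $S$ is odd, and strictly above $Y$ if $S$ is even. Again (4) fails. ∎

From now on we use only (3) and Lemma 2. The common part of the walks before $S$ cancels in (3). We replace it by a backward-infinite sequence of skips.

There are two symmetries. First, we may translate all cells by an even vector, which multiplies all terms by one monomial. Second, we may *transpose* cells by $(i,j)\mapsto(j,i+1)$. On terms, transposition is the additive map $f(x,y)\mapsto(1-x^2)f(y,x)$. It maps walks to walks, swaps parities, and changes the signs of both $K$ and $\varepsilon$. So it preserves (3).

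Transposing if necessary, we may assume that $\varepsilon=1$ exactly when $\alpha$ is walk 1. Then
$$C(\text{walk 1})=C(\text{walk 2})+K(\beta)+E,\qquad E=-K(\alpha).\tag{5}$$
All terms of $E$ are at cells $\ge O$. **Thus $E$ affects neither columns less than $I$ nor rows less than $J$.**

Call the reflection of $\beta$ *walk 3*, and let its first take be at $Z$. The last take of $\beta$ ends at $Z'=2O-Z$.

## 4. The case where $S$ is odd

Write $d(i,j)=i-j$. For a finite walk $\gamma$, define two odd integers.

- $\delta(\gamma)$ is the odd $\delta$ such that the first cell of $\gamma$ has $d\in\{\delta,\delta+1\}$.
- $\kappa(\gamma)$ is the odd $\kappa$ such that the first cell of the reflection has $d\in\{\kappa-1,\kappa\}$.

Along a walk or a reflected walk, skips preserve the corresponding number, odd takes increase it by 2, and even takes decrease it by 2.

**Lemma 3.** Let $O=(0,1)$. Let $\alpha'$ be a finite walk ending at $O$, and let $\beta'$ be any finite walk. If
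$$\delta(\beta')+2\le\kappa(\beta')\le\delta(\alpha'),\tag{6}$$
then $C(\alpha')+K(\alpha')\ne C(\beta')+K(\beta')$.

*Proof.* Put $L=C(\alpha')+K(\alpha')$. If $\alpha'$ has no take, then $L=0$ and $\delta(\alpha')=-1$. Otherwise, let its first take be at $P$. We claim that $L$ is positive with a corner $A$ satisfying $d(A)\ge\delta(\alpha')$, and that equality implies $A=P$.

If $P$ is to the left of column 0, then $A=P$. Indeed, all terms of $K(\alpha')$ are at cells $\ge O$, and those in row 1 are positive. If $P$ is in column 0, then $P=(0,-2s)$ for some $s\ge1$, and $L=\sum_{r=1}^s(y^{-2r}-y^{2r})$. This is positive with corner $(1,-2s)$. The claim follows.

Now take a counterexample to the lemma with the fewest takes, and write $\kappa=\kappa(\beta')$. If $\kappa\ge1$, then (6) shows that $\alpha'$ has a take, so $L\neq0$.

If $\beta'$ has no take, then $L=0$ and $\kappa=-2-\delta(\beta')$. By (6) and oddness, $\kappa\ge1$, a contradiction. So let $B$ and $Q$ be the cells of the first takes of $\beta'$ and of its reflection. Note that $d(B)\le\kappa-1$.

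*Suppose $Q$ is odd.* Then $L$ is positive with corner $A=\min(B,Q)$. Since $d(B)<d(Q)=\kappa\le d(A)$, we get $A=Q$. Hence $\delta(\alpha')=\kappa$ and $P=Q$. Delete $\alpha'$ up to and including its first take, and delete $\beta'$ from its last take on. Both sides of the equation lose $[Q]-[Q]^*$. Both $\kappa$ and $\delta(\alpha')$ increase by 2. This is a smaller counterexample.

*Suppose $Q$ is even.* From $C(\beta')=L-K(\beta')$ we get $B=Q$ if $L=0$, and $B=\min(A,Q)$ otherwise. In the latter case, $d(B)\le d(Q)=\kappa-1<d(A)$ again forces $B=Q$.

If $\beta'$ has only one take, then $L=0$, $\kappa=-\delta(\beta')$ and $\delta(\beta')+1=\kappa-1$. So $\kappa=1$, a contradiction. Otherwise, keep only the part of $\beta'$ strictly between its first and last takes. This leaves $C(\beta')+K(\beta')$ unchanged and decreases both $\delta(\beta')$ and $\kappa$ by 2. This is again a smaller counterexample. ∎

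Now suppose $S$ is odd. Translate so that $S=(0,1-2n)$ and $Y=(1,1)$. By (1), $[S]$ minus the $n$ initial terms of walk 2 equals $[0,1]$. So (5) becomes
$$[0,1]+C_1=C_2+K(\beta)+E,$$
where $C_1$ is the sum along walk 1 from $(2,1-2n)$, and $C_2$ is the sum along walk 2 from $(1,2)$. By Lemma 2, $O$ lies on one of these two tails, so $I\ge1$. Balancing columns up to 0 gives $Z=(0,j)$ with $j$ odd. Thus $Z'=(2I,2J-j)$ ends an odd take.

We claim that $j=1$. If $\alpha$ is walk 1, then $I\ge2$, and $Z'$ lies on the tail of walk 2, so $2J-j\ge2$. If $\alpha$ is walk 2, then $J\ge2$.

- If $j\ge3$, then $J\ge2$ in both cases. Only the left side has terms in rows $\le1$, and they are positive. This is impossible.
- If $j\le-1$, then $I\ge2$ in both cases. Indeed, if $\alpha$ is walk 2, then $Z'$ lies on walk 1 in a row $\ge5$, and hence in a column $\ge3$. Now $[0,j]-[0,1]$ is a nonempty sum of terms in column 1. Nothing on the left can balance it.

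So $Z=(0,1)$. The last take of $\beta$ lies on its tail. We saw this above when $\beta$ is walk 2. When $\beta$ is walk 1, it holds because $Z'$ is in row $2J-1\ge3$.

Let $\alpha'$ be the tail of $\alpha$ stopped at $O$, and let $\beta'$ be the tail of $\beta$ stopped just before its last take. That take has term $-[0,1]^*$, so
$$C(\alpha')-C(\beta')=C(\alpha)-C(\beta)-\varepsilon\bigl([0,1]+\varepsilon[0,1]^*\bigr).$$
The right side satisfies $f=\varepsilon f^*$. Hence (3) holds for $\alpha',\beta'$. The reflection of $\beta'$ starts at $(2,1)$.

If $\alpha$ is walk 1, then $O$ is odd and
$$(\delta(\beta'),\kappa(\beta'),\delta(\alpha'))=(-1,1,2n+1).$$
If $\alpha$ is walk 2, this triple is $(2n+1,1,-1)$. Transposing then makes $O$ odd and changes the triple to $(-2n-3,-1,-1)$. In both cases (6) holds. Translating $O$ to $(0,1)$ contradicts Lemma 3.

## 5. The case where $S$ is even

Here we follow the three walks with the balance rule. The next lemma ensures that $E$ does not interfere. In it, walks are viewed as monotone polygonal paths.

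**Lemma 4.** Let $Q=(i,j)$ be a point of walk 3.

(a) If $J\ge j$ and walk 2 has a point $P$ strictly to the right of and strictly below $Q$, then $I>i$.

(b) If $I\ge i$ and walk 1 has a point $P$ strictly to the left of and strictly above $Q$, then $J>j$.

*Proof.* Each of walks 1 and 2 contains one of the points $O$ and $2O-Q$. If (a) failed, both points would be strictly to the left of and strictly above $P$. This contradicts the monotonicity of walk 2. Part (b) is symmetric. ∎

We cite these statements as $a(Q;P)$ and $b(Q;P)$. We keep (5) in the form
$$R+C_1=C_2+C_3+E,$$
where $C_s$ is the remaining signed sum along walk $s$. As terms are determined, we move them into $R$ and simplify by (1). Recall the signs:

- Walks 1 and 2 have only positive terms.
- In a column, walk 3 has either one positive term, at the cell where it enters the column, or only negative terms.
- In a row, walk 3 has either one negative term, at the cell where it enters the row, or only positive terms.

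### Step 1. The first moves

Translate so that $S=(-2n,0)$ and $Y=(0,1)$. Moving $[S]$ and the $n$ initial terms of walk 2 into $R$ gives $R=[0,0]$. Walk 1 is at $(-2n,2)$ and walk 2 is at $(1,1)$. By Lemma 2, $J\ge1$.

Balancing rows up to 0 gives $Z=(i,0)$ with $i$ odd, and walk 3 has no other term in row 0. It therefore passes to $(i+2,1)$.

If $\alpha$ is walk 2, then $I\ge1$. If $\alpha$ is walk 1, then $J\ge2$, and $Z'=(2I-i,2J)$ ends a horizontal take of walk 2 after $(1,1)$. In that case $2I-i\ge3$. So $i\ge1$ would imply $I\ge1$, and then only the left side would have terms in columns $\le0$. Hence $i\le-1$, and $I\ge i+2$ in both cases.

Balancing columns up to $i$ shows that $C_1$ starts in column $i$ and has exactly one term there. Walk 1 enters that column at the even cell $(i,h)$, where $h=i+2n+2\ge3$. Its term is $[i,h+1]$ or $[i,h]=[i,h+1]+[i+2,h]$. Moreover,
$$[i,0]-[i,h+1]=[i+1,0]+[i+1,2]+\dots+[i+1,h-1].$$
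There are at least two terms on the right, and $[0,0]$ can balance at most one. So walk 1 has a term in column $i+1$. It must therefore take at $(i,h)$, pass to $(i+1,h+3)$, and have a take ending in a row $\ge7$. Thus $J\ge7$ if $\alpha$ is walk 1, and $2J\ge7$ if $\beta$ is walk 1. In both cases $J\ge4$.

Now leave all terms of $C_1$ in place; they lie in rows $\ge3$. We have
$$R=[0,0]-[i,0]=-[i,2]-\bigl([i+1,1]+[i+3,1]+\dots+[-2,1]\bigr),$$
where the bracketed sum is empty if $i=-1$.

Suppose walk 3 takes at $(i+2,1)$. By row 1, either $i=-1$ and walk 2 takes at $(1,1)$, or $i=-3$ and walk 2 has no term in row 1. In the first case the two terms in row 1 cancel. In the second they combine as $[-1,1]-[-2,1]=-[-2,3]$. Either way, walk 3 has no term in row 2, so $-[i,2]$ cannot be balanced.

So walk 3 skips at $(i+2,1)$. Row 1 now gives $i=-1$, and neither walk 2 nor walk 3 has a term there. Thus $R=-[-1,2]$. By row 2, walk 3 takes at $(2,2)$ and walk 2 has no term there. By (1),
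$$[-1,2]=[2,2]+[-1,3]+[0,5].\tag{7}$$
Row 3 gives $h=3$, and walk 2 has no term there. We reach $R=-[0,5]$, with walks 1, 2, 3 at $(0,6)$, $(3,4)$, $(2,4)$.

Translation by $(-1,-3)$ gives the following state with $k=1$.

> **State $\Sigma_k$.** $R=-[-1,2]$ and $J\ge1$. Walks 1, 2, 3 are at $(-1,3)$, $(2k,1)$, $(1,1)$. Walk 2 has come from $(2k,0)$.

### Step 2. The state repeats unless walk 3 takes

In state $\Sigma_k$, $a((1,1);(2k,0))$ and $b((1,1);(-1,3))$ give $I,J\ge2$. As in Step 1, columns $-1$ and $0$ force walk 1 to take at $(-1,3)$, pass to $(0,6)$, and have exactly one term in column 0. By (7), $R=-[2,2]-[0,5]$.

Suppose walk 3 skips at $(1,1)$. Then walks 2 and 3 have no terms in row 1. By $b((2,2);(0,6))$, $J\ge3$. By row 2, walk 3 takes at $(2,2)$ and walk 2 has no term there. By $b((2,4);(0,6))$, $J\ge5$. So walk 2 has no term in row 3 either. Translation by $(-1,-3)$ gives state $\Sigma_{k+1}$.

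There are only finitely many takes. We may therefore assume that walk 3 takes at $(1,1)$ in state $\Sigma_k$.

### Step 3. Walk 3 takes at $(1,1)$

By $b((1,3);(0,6))$, $J\ge4$. By row 1, walk 2 has exactly one term $[c,1]$ in that row, with $c\ge2$. Leaving this term in $C_2$, we obtain
$$R=[3,1]+[2,4]-[3,5]+\rho[2,6].$$
Here $\rho=1$ if walk 1 takes at $(0,6)$, and $\rho=0$ if it takes at $(0,7)$.

By column 1, walk 3 skips to $(2,3)$. Walk 2 reaches a column $\ge3$ within row 1, so Lemma 4(a) gives $I\ge3$.

If $c=2$, the only term of $R-[2,1]$ below row 4 is $-[2,3]$. It cannot be balanced, since walks 2 and 3 have only positive terms remaining in rows $\le3$. So $c\ge3$.

Column 2 now forces $\rho=0$, walk 1 to skip at $(2,7)$, and walk 3 to take at $(2,3)$. Walks 1 and 3 are at $(3,7)$ and $(4,3)$, and
$$R=[3,1]-[3,3]+[4,4]-[3,5].$$
If $c=3$, row 3 gives the same contradiction. If $c\ge5$ is odd, then $[3,1]-[c,1]$ is a nonempty sum of terms in row 2, where no walk has a term. So $c\ge4$ is even, and walk 2 passes through $(c+2,1)$, $(c+3,1)$, $(c+3,2)$.

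By $a((4,3);(c+2,1))$, $I\ge5$. By column 3, walk 1 has exactly one term in that column. Put $\lambda=1$ if it is $[3,7]$, and $\lambda=0$ if it is $[3,8]$. Then
$$R=[5,1]+[4,2]-[5,3]+[6,4]-[6,6]+\lambda[5,7].\tag{8}$$

### Step 4. The case $c\ge6$

By column 4, walk 3 takes at $(4,3)$. Then $a((6,3);(c+2,1))$ gives $I\ge7$, and
$$R=2[6,2]+[6,4]-[6,6]+[7,1]-[7,3]+\lambda[5,7].$$
Column 5 gives $\lambda=0$. Column 6 forces $c=6$ and a take of walk 3 at $(6,3)$. Then $a((8,3);(9,1))$ gives $I\ge9$, and
$$R=2[8,2]-[8,6]-[9,3]+[9,5].$$
By row 2, walk 2 has two terms in that row, so it takes at $(9,2)$. By columns 7 and 8, walk 3 takes at $(8,3)$. Then $a((10,3);(11,2))$ gives $I\ge11$, and
$$R=2[9,5]-[9,2]+2[10,2]-[10,6].$$
The coefficients in column 9 sum to 1, but walks 2 and 3 have already passed that column. This is a contradiction.

### Step 5. The case $c=4$

Moving $[4,1]$ into (8) gives
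$$R=[6,2]-[5,3]+[6,4]-[6,6]+\lambda[5,7].$$
So walk 2 has exactly one term in row 2. Put $\mu=1$ if it is $[7,2]$, and $\mu=0$ if it is $[8,2]$. Then
$$R=[6,5]-[5,6]-[6,6]+\lambda[5,7]-\mu[7,4].$$

The path of walk 1 contains $(3,8)$, and we write $b(Q)$ for $b(Q;(3,8))$. By row 3, walk 3 skips at $(4,3)$. By column 4, it skips at $(4,4)$. Then $b((5,4))$ gives $J\ge5$. Row 4 gives $\mu=0$ and forces walks 2 and 3 to skip at $(8,4)$ and $(5,4)$ respectively.

Write $a(Q)$ for $a(Q;(8,4))$. Walks 2 and 3 are now at $(8,5)$ and $(5,5)$. By $a((5,5))$ and $b((5,5))$, we have $I,J\ge6$.

*Suppose walk 3 takes at $(5,5)$.* Column 5 gives $\lambda=0$ and forces walks 1 and 3 to skip to $(6,8)$ and $(6,7)$. Now $R=2[7,5]-[8,6]$. By $b((6,7))$ and then $a((6,7))$, we have $J\ge8$ and $I\ge7$. Column 6 leaves two possibilities.

- Neither walk has a term in column 6. Then $a((7,8))$ gives $I\ge8$. In column 7, the left side has sum at least 2 and the right side at most 1.
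- Walk 3 takes at $(6,7)$, and walk 1 has exactly one term in column 6, namely $[6,8]$ or $[6,9]$. Then $a((7,7))$ gives $I\ge8$. Since $[6,9]-[6,7]=-[7,7]$, the left side has sum at least 1 in column 7. The right side has sum 0.

Both are impossible, so walk 3 skips to $(6,5)$. By $a((6,5))$, $I\ge7$. By column 5, either $\lambda=1$, or $\lambda=0$ and walk 1 takes at $(5,8)$. In both cases
$$R=[6,5]-2[6,6]+\lambda[7,7].$$
By row 5, walks 2 and 3 together have exactly one term in that row.

*Suppose it belongs to walk 3.* Then walk 3 takes at $(6,5)$ and passes to $(8,6)$, while walk 2 passes through $(9,5)$. By $a((8,6);(9,5))$ and then $b((8,6))$, we have $J\ge7$. In row 6, the left side has sum $-2$ and the right side at least $-1$. This is impossible.

So walk 3 skips to $(6,6)$, and $b((6,6))$ gives $J\ge7$. Put $\nu=1$ if walk 2 takes at $(8,5)$, and $\nu=0$ if it takes at $(9,5)$. Then
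$$R=[6,7]+[7,6]-2[6,6]+\lambda[7,7]-\nu[8,7].$$
By row 6, walk 3 takes at $(6,6)$, which gives
$$R=[7,8]+\lambda[7,7]-\nu[8,7].$$
By $b((6,7))$, $J\ge8$. By column 6, walk 3 skips to $(7,8)$, and $a((7,8))$ gives $I\ge8$. Column 7 forces $\lambda=0$, walk 3 to take at $(7,8)$, and walk 1 to skip there. Row 7 then forces $\nu=0$ and walk 2 to skip at $(9,7)$.

We have reached the following state with $m=8$.

> **State $T_m$.** $R=0$ and $J\ge m$. Walks 1, 2, 3 are at $(m,m)$, $(m+1,m)$, $(m+1,m)$. The paths of walks 2 and 3 contain $(m+1,m-1)$ and $(m,m)$ respectively.

### Step 6. State $T_m$ implies state $T_{m+1}$

By $a((m,m);(m+1,m-1))$, $I>m$. By column $m$, walk 1 skips through $(m,m+1)$ to $(m+1,m+1)$.

By $b((m+1,m);(m,m+1))$, $J>m$. By row $m$, walk 2 skips through $(m+2,m)$ to $(m+2,m+1)$, and walk 3 skips to $(m+1,m+1)$.

By $a((m+1,m+1);(m+2,m))$, $I>m+1$. By column $m+1$, walk 3 skips to $(m+2,m+1)$. This is state $T_{m+1}$.

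Hence $J\ge m$ for every $m$, which is absurd. Both parities of $S$ are excluded, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

As in [3], we start from a *tree-partition*: a partition of the vertices into bags such that identifying each bag to a single vertex, and discarding loops and repeated edges, gives a forest. Wood [4] proved that a graph of treewidth $k\ge1$ and maximum degree $\Delta\ge1$ has a tree-partition with all bags of size less than $\frac52(k+1)(\frac72\Delta-1)$. So we may assume that bags have at most $w=9(k+1)\Delta$ vertices.

First let $G$ be connected, and root the tree of bags. Each bag has at most $D=\Delta w$ children. Give the children of each bag distinct labels in $\{1,\dots,D\}$, and give its vertices distinct labels in $\{1,\dots,w\}$. A vertex $u$ is then identified by the word $i_1\cdots i_m$ leading to its bag and by its label $s$.

Fix algebraically independent numbers $X_1,\dots,X_D$ on the unit circle. For complex parameters $c_1,\dots,c_D,p_1,\dots,p_w$, define the isometries $g_i(\zeta)=X_i\zeta+c_i$. Place $u$ at
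$$f_u=g_{i_1}\circ\dots\circ g_{i_m}(p_s)=\sum_{r=1}^m X_{i_1}\cdots X_{i_{r-1}}c_{i_r}+X_{i_1}\cdots X_{i_m}p_s .$$
Every edge has length $|p_s-p_{s'}|$ or $|p_s-g_i(p_{s'})|$. So there are at most $\binom w2+\Delta w^3=O(\Delta^4k^3)$ lengths.

Each $f_u$ is a complex linear form in the parameters. This form determines $u$. It involves only one $p_s$, and $i_r=i$ exactly when the coefficient of $c_i$, as a polynomial in the $X$'s, has a monomial of degree $r-1$. Thus the vertices are distinct for almost all parameter values.

Let $ab$ be an edge and $u$ another vertex, and consider
$$\ell=\frac{f_u-f_a}{f_b-f_a}.$$
If this rational function of the parameters is nonconstant, it is real only on a set of measure zero.

Suppose instead that it is a constant in $(0,1)$. Then $f_u=(1-\ell)f_a+\ell f_b$ identically. The coefficients of $(p_1,\dots,p_w)$ in each of these three forms make a unit vector in $\mathbb C^w$. The vectors for $a$ and $b$ are distinct: either their labels differ, or their bags are adjacent and the vectors differ by a factor $X_i\ne1$. A proper convex combination of distinct unit vectors is not a unit vector, so this case cannot occur.

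Almost every choice of parameters therefore gives a drawing. If $G$ is disconnected, choose parameters that work for all components, and translate the components far apart. ∎

## References

[1] N. Alon and O. N. Feldheim, Drawing outerplanar graphs using three edge lengths, *Computational Geometry* 48 (2015), 260–267. arXiv:1208.0744.

[2] Z. Bakhajian and O. N. Feldheim, Drawing outerplanar graphs using thirteen edge lengths, *Computational Geometry* 110 (2023), 101964. arXiv:1907.13104.

[3] P. Carmi, V. Dujmović, P. Morin and D. R. Wood, Distinct distances in graph drawings, *Electronic Journal of Combinatorics* 15 (2008). arXiv:0804.3690.

[4] D. R. Wood, On tree-partition-width, *European Journal of Combinatorics* 30 (2009), Theorem 1. arXiv:math/0602507.
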